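\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Global solutions and gradient catastrophe for hydrodynamic systems related to separable Hamiltonian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global Cauchy problem for hydrodynamic systems generated by St\"ackel systems and by Killing tensors is considered. For every cofactor hierarchy on a complete Riemannian manifold, a necessary and sufficient condition on the initial curve for the existence of a global smooth solution is found, together with a two-sided estimate of the lifespan. The dimension and the size of the data are arbitrary, and the curve may pass through the points where the separated coordinates collide. For an arbitrary Killing tensor, with or without Riemann invariants, it is shown that a bounded solution can become singular only where the multiplicities of the characteristic speeds change.
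\end{abstract}

\section{Introduction}

When the momenta are eliminated from two commuting Hamiltonian flows that are quadratic in momenta, one obtains a system of hydrodynamic type
\begin{equation}
q_t=K(q)q_x, \label{sys}
\end{equation}
where $K$ is a Killing tensor. This observation is due to Ferapontov and Fordy \cite{FF}, and the resulting diagonal systems had been integrated by Ferapontov \cite{F}. B\l aszak and Ma \cite{BM} derived these systems and their complete integral from general St\"ackel systems, and wrote the one-Casimir, or \emph{cofactor}, systems in arbitrary coordinates; see also \cite{BS}. Bolsinov, Konyaev and Matveev \cite{BKM1,BKM2} extended the integration in quadratures to Jordan blocks and to collisions of eigenvalues at which the underlying tensor $L$ stays $\mathrm{gl}$-regular, for initial curves with a cyclic velocity vector. Recently they described the non-diagonal St\"ackel systems as well \cite{BKM3}.

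These solutions of the Cauchy problem are local, so they do not tell which initial curves give solutions for all times. Moreover, for a positive definite metric a collision of eigenvalues is never $\mathrm{gl}$-regular, so the focal sets of elliptic and parabolic coordinates are excluded. The opening example of \cite{BM},
\begin{equation}
q_{1t}=q_2q_{2x},\qquad q_{2t}=q_2q_{1x}-2q_1q_{2x}, \label{par}
\end{equation}
shows that these sets matter. Its solution with the initial curve $(\cos x,\sin x)$ is
\begin{equation}
q_1=\cos s\cos t,\qquad q_2=\sin s-\sin t,\qquad x=s+\cos s\sin t,
\end{equation}
as one checks by substitution. The system is linearly degenerate, and it is strictly hyperbolic along the initial curve. Nevertheless, at $t=\pi/2$ the solution reaches the focus $q=0$, and the graph of $q_2$ becomes a cycloid with a cusp.

Our main result, Theorem \ref{main}, determines exactly when such a catastrophe occurs, for all cofactor systems on complete Riemannian manifolds. Let $\lambda_1\le\dots\le\lambda_m$ be the nonconstant eigenvalues of $L$. Call an arc of the initial curve \emph{focusing} if, for some $i$, we have $\lambda_i<\lambda_{i+1}$ along the arc, while the value of $\lambda_i$ at one end equals the value of $\lambda_{i+1}$ at the other. Then \emph{the hierarchy has a global smooth solution if and only if there is no focusing arc}. The lifespan of the first nontrivial flow is comparable to the infimum of $\int dx/(\lambda_{i+1}-\lambda_i)$ over suitably oriented focusing arcs. Our second result, Theorem \ref{kill}, is a regularity theorem for large solutions of (\ref{sys}) with an arbitrary Killing tensor.

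The closest analytic results are the following. Rozhdestvenskii and Sidorenko \cite{RS} excluded the gradient catastrophe for weakly nonlinear systems in Riemann invariants whose speeds stay apart. Lagrangian coordinates give global entropy solutions of linearly degenerate rich systems, also without strict hyperbolicity \cite{LPR,PY}; the densities which play this role for our systems are infinite at collisions. For two components in Riemann invariants, a criterion of global existence \cite{KT} and the formation of cusps \cite{KWZ} are known, and they are the prototype of Theorem \ref{main}. For general strictly hyperbolic linearly degenerate systems, global smooth solutions are known for data of small total variation \cite{Br,Zh}.

In Section 2 we treat general St\"ackel systems inside the domain of the separated coordinates. In Section 3 we study the characteristics of cofactor systems in arbitrary coordinates, and in Section 4 we prove the main theorem. Section 5 deals with arbitrary Killing tensors. In Section 6 the criterion is made explicit for the systems related to the Garnier constrained flow of the KdV hierarchy.

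\section{From the complete integral to global solutions in separated coordinates}

Let $W(\lambda)=(\Phi_i^k(\lambda_i))$ be a smooth St\"ackel matrix on a product of $n$ open intervals, and let $U$ be its inverse, $\sum_iU_r^i\Phi_i^k=\delta_r^k$. The hydrodynamic systems of \cite{F,BM} are
\begin{equation}
\lambda_{it_r}=\frac{U_r^i}{U_1^i}\,\lambda_{ix},\qquad i,r=1,\dots,n,\qquad t_1=x. \label{st}
\end{equation}
They are defined on the set $\Omega$ where $\det W\ne0$ and all $U_1^i\neq0$. For a smooth curve $\lambda^0:\R\to\Omega$ we write the complete integral in terms of the map $\mathcal A:\R^n\to\R^n$,
\begin{equation}
\mathcal A_k(a)=\sum_{i=1}^n\int_0^{a_i}\Phi_i^k(\lambda_i^0(y))\,U_1^i(\lambda^0(y))\,dy. \label{abel}
\end{equation}
In this form no monotonicity of $\lambda_i^0$ is needed. The linearisation is that of \cite{F,BM}; the next theorem says when it is global.

\begin{theorem}\label{sep}
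Let $\lambda^0$ have period $1$. The systems (\ref{st}) have a joint smooth solution $\R^n\to\Omega$ of period $1$ in $x$ with the initial curve $\lambda^0$ if and only if
\begin{equation}
\lambda_1^0(\R)\times\dots\times\lambda_n^0(\R)\subset\Omega. \label{box}
\end{equation}
In this case $\mathcal A$ is a diffeomorphism and the solution is $\lambda_i=\lambda_i^0(a_i)$, where $\mathcal A(a)=(t_1,\dots,t_n)$. It has a period lattice of rank $n$.
\end{theorem}

\begin{proof}
Put $\sigma_i=\sum_rU_r^i(\lambda)\,dt_r$. Under (\ref{box}) the Jacobi matrix of $\mathcal A$ is invertible and periodic. Its inverse is therefore bounded, and $\mathcal A$ is a diffeomorphism by Hadamard's theorem. Differentiation of $\mathcal A(a)=t$ gives $U_1^i(\lambda^0(a_i))\,da_i=\sigma_i$, which implies (\ref{st}). We have $\mathcal A(x,\dots,x)=(x,0,\dots,0)$ and $\mathcal A(a+k)=\mathcal A(a)+\mathcal A(k)$ for $k\in\mathbb Z^n$. This gives the initial condition and the periods $\mathcal A(k)$, which span $\R^n$ because $\mathcal A$ is onto.

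Conversely, let a global periodic solution be given. Differentiating $U=W^{-1}$ we find $\partial U_r^i/\partial\lambda_j=\beta_j^iU_r^j$, with $\beta_j^i$ independent of $r$. So $\partial_{t_s}U_r^i=\sum_j\beta_j^iU_r^jU_s^j\lambda_{jx}/U_1^j$ is symmetric in $r,s$, and $\sigma_i=ds_i$. The derivative $\partial_xs_i=U_1^i$ is periodic and nowhere zero, hence $(s_i,t_2,\dots,t_n)$ are global coordinates. By (\ref{st}), $\lambda_i$ depends only on $s_i$. Define $a_i(t)$ by $s_i(a_i,0,\dots,0)=s_i(t)$. Then $\lambda_i=\lambda_i^0(a_i)$, and $\sum_i\Phi_i^k\sigma_i=dt_k$ gives $\mathcal A\circ a=\mathrm{id}$. The image of $a$ is open, since $a$ is a local diffeomorphism. It is closed, since it is the set of fixed points of $a\circ\mathcal A$. Thus $a$ is onto, and the solution takes every value in the product (\ref{box}).
\end{proof}

Theorem \ref{sep} does not say whether a solution that leaves $\Omega$ stays smooth in natural coordinates, and it does not apply to curves that meet the boundary of $\Omega$. We now answer both questions for cofactor systems.

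\section{Characteristics of cofactor systems in arbitrary coordinates}

Let $(Q,g)$ be a connected complete Riemannian manifold of dimension $n\geq2$. If $K$ is self-adjoint, then (\ref{sys}) is symmetric hyperbolic in every chart. We use the following standard facts \cite{Ka}, \cite[Ch.~2]{Maj}, which pass from charts to $Q$ by finite propagation speed. Smooth solutions are unique in their domains of determinacy, the speed being at most $\sup\|K\|$. Call a curve \emph{localised} if it is constant near $+\infty$ and near $-\infty$. A smooth localised or periodic curve gives a solution of the same kind on a maximal interval $0\le t<T$, and the solution depends smoothly on parameters. If $T<\infty$, then either its image is not relatively compact or $q_x$ is unbounded.

An arbitrary smooth curve $q_0$ is handled by \emph{cutting off}. We replace it by $q_0\circ\psi_\ell$, where $\psi_\ell(x)=x$ for $|x|\le\ell$, $0\le\psi_\ell'\le1$, and $\psi_\ell$ is constant near $\pm\infty$. If all these data give solutions on $[0,T)$ with a common bound for the speed, then the solutions stabilise on compact sets, as $\ell\to\infty$, to a solution with the data $q_0$.

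A cofactor system is defined by a special conformal Killing tensor, that is, a self-adjoint $(1,1)$ tensor $L$ with
\begin{equation}
(\nabla_\xi L)\eta=g(\nu,\eta)\xi+g(\xi,\eta)\nu,\qquad \nu=\tfrac12\operatorname{grad}\tr L; \label{L}
\end{equation}
see \cite{BoM}. We assume nothing about its spectrum. Put
\[
D(z)=\det(z-L)=\sum_{k=0}^n\rho_kz^{n-k},\qquad R(z)=(z-L)^{-1},
\]
and $K(z)=D(z)R(z)=\sum_{r=1}^nK_rz^{n-r}$. Then $K_1=I$ and $K_2=L-(\tr L)I$. The cofactor hierarchy of \cite{BM} is
\begin{equation}
q_{t_r}=K_r(q)q_x,\qquad r=2,\dots,n. \label{hier}
\end{equation}
From (\ref{L}) we get
\begin{equation}
\nabla_\xi R=R(\nabla_\xi L)R,\qquad \xi(D)=-2D\,g(R\nu,\xi). \label{dR}
\end{equation}
Hence $g((\nabla_\xi K(z))\xi,\xi)=0$, so $K(z)$ is a Killing tensor.

We recall Matveev's argument that the eigenvalues of $L$ are globally ordered \cite{Mat}. Along a unit speed geodesic $\gamma$, the polynomial $g(K(z)\dot\gamma,\dot\gamma)$ is constant. It is the characteristic polynomial of the compression of $L$ to $\dot\gamma^\perp$, so its roots interlace the eigenvalues of $L$. Since any two points are joined by a geodesic, the $k$th eigenvalue at one point never exceeds the $(k+1)$st eigenvalue at another.

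The ordered eigenvalues are locally Lipschitz functions on $Q$. We discard the constant ones and denote the others by $\lambda_1\le\dots\le\lambda_m$. Their ranges $I_i$ are intervals of positive length, and for some $\delta>0$
\begin{equation}
\sup I_i\le\inf I_{i+1},\qquad \operatorname{dist}(I_i,I_j)\ge\delta\quad\text{if }|i-j|\ge2. \label{ord}
\end{equation}
A \emph{collision} is a point where $\lambda_i=\lambda_{i+1}$ for some $i$. The polynomial $\chi(z)=\prod_{i=1}^m(z-\lambda_i)$ has smooth coefficients, since it is $D(z)$ divided by a fixed polynomial. We put $\Delta_i=\chi'(\lambda_i)$.

In the rest of this section we consider a flow (\ref{sys}) with
\begin{equation}
K=\sum_{r=1}^nc_rK_r=v(L),\qquad v(z)=\sum_{r=1}^nc_r\sum_{k<r}\rho_kz^{r-1-k}, \label{flow}
\end{equation}
where the $c_r$ are constants, and we write $p=q_x$. The first law below is that of the universal hierarchy \cite{MAS}, and the commutativity is also known \cite{FF,BKM2}. We give a derivation which is valid at all points of $Q$.

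\begin{proposition}\label{cons}
The flows (\ref{flow}) commute. For $z$ outside the spectrum of $L$, their solutions satisfy
\begin{equation}
\Big(\frac1{\chi(z)}\Big)_t=\Big(\frac{v(z)}{\chi(z)}\Big)_x,\qquad
g(R(z)p,p)_t=g(R(z)Kp,p)_x. \label{laws}
\end{equation}
\end{proposition}

\begin{proof}
By linearity it suffices to take $K=K(y)$, for which $v(z)=(D(y)-D(z))/(y-z)$. Write $[f]=(f(z)-f(y))/(y-z)$, so that $R(z)R(y)=[R]$, and put
\[
e=g(Rp,p),\qquad \alpha=g(R\nu,p),\qquad \beta=g(Rp,\nabla_xp).
\]
By (\ref{dR}), $D_x=-2\alpha D$ and
\[
D(z)_t=-2D(z)D(y)[\alpha]=v(z)D(z)_x-v(z)_xD(z).
\]
This is the first law. Next, $e_x=2\beta+2e\alpha$ and
\[
\nabla_tp=\nabla_xq_t=D(y)R(y)\big(\nabla_xp-\alpha(y)p+e(y)\nu\big).
\]
Since $[e\alpha]=\alpha(z)[e]+e(y)[\alpha]$, we obtain the second law:
\[
e(z)_t=2D(y)\big([\beta]-\alpha(y)[e]+e(y)[\alpha]+\alpha(z)[e]\big)=(D(y)[e])_x.
\]
The same formulas show that $\nabla_t(K(z)p)$ equals
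\[
D(z)D(y)\Big([R]\nabla_xp-[\alpha]\big(R(z)+R(y)\big)p+[eR]\nu\Big).
\]
This is symmetric in $y$ and $z$, so the flows commute.
\end{proof}

We call a smooth curve, or a smooth solution, \emph{admissible} if $\|L\|$ is bounded along it. An admissible solution on $\R\times[0,T)$ is determined by its initial curve $q_0$, and we write $\lambda_i^0=\lambda_i\circ q_0$. An \emph{$i$-characteristic} is an integral curve of $\dot x=-v(\lambda_i)$. We denote by $a_i(x,t)$ the initial point of the $i$-characteristic through $(x,t)$. For a fixed real $z$, a \emph{$z$-line} is an integral curve of $\dot x=-v(z)$.

\begin{proposition}\label{char}
For an admissible solution, $\lambda_i(x,t)=\lambda_i^0(a_i)$. The set of indices $i$ with $\lambda_i=z$ is constant along each $z$-line. Wherever $\Delta_i\ne0$,
\begin{equation}
\lambda_{ix}(x,t)=(\lambda_i^0)'(a_i)\prod_{j\ne i}
\frac{\lambda_i^0(a_i)-\lambda_j^0(a_i)}{\lambda_i^0(a_i)-\lambda_j^0(a_j)}. \label{grad}
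\end{equation}
\end{proposition}

\begin{proof}
Where $\Delta_i\ne0$, the first law (\ref{laws}) gives $\lambda_{it}=v(\lambda_i)\lambda_{ix}$ and, on taking the residue at $\lambda_i$,
\begin{equation}
(1/\Delta_i)_t=(v(\lambda_i)/\Delta_i)_x. \label{res}
\end{equation}
Where $\Delta_i=0$, the value of $\lambda_i$ is an endpoint of $I_i$, so $d\lambda_i=0$ almost everywhere on that set. Thus $\lambda_{it}=v(\lambda_i)\lambda_{ix}$ holds almost everywhere. The speed is bounded and locally Lipschitz, so $(x,t)\mapsto(a_i,t)$ is a locally bi-Lipschitz homeomorphism. Hence $\lambda_i$ is constant on almost every $i$-characteristic, and by continuity on all of them.

It follows that an $i$-characteristic carrying the value $z$ is a $z$-line. Only one $z$-line passes through a point, which proves the second statement. Finally, $\lambda_{ix}$ and $1/\Delta_i$ satisfy the same linear equation (\ref{res}). So $\Delta_i\lambda_{ix}$ is constant along $i$-characteristics, which is (\ref{grad}).
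\end{proof}

Thus a smooth solution neither creates nor destroys collisions. A collision travels along a curve that is a characteristic of both families involved. Also, $\|L\|$ never exceeds $\Lambda=\sup\|L(q_0)\|$. Below, $C$ denotes positive constants that depend only on $n$, $\delta$, the $c_r$ and an upper bound for $\Lambda$.

The next estimate is the key to the main theorem. It is uniform near the collisions of all the families.

\begin{proposition}\label{time}
Let $\lambda_i<\lambda_{i+1}$ at a point $(x,t)$ of an admissible solution. Put $a=a_i(x,t)$, $b=a_{i+1}(x,t)$ and $r=\lambda_{i+1}^0-\lambda_i^0$. Then $r>0$ on the closed interval between $a$ and $b$, and
\begin{equation}
\Big|\int_a^b\frac{dy}{r(y)}\Big|\le Ct. \label{up}
\end{equation}
If $K=K_2$, then also $\int_a^bdy/r\ge t/C$. If $K=K_2$ and $m=2$, the integral equals $t$.
\end{proposition}

\begin{proof}
By Proposition \ref{char}, each component of the set $\{\lambda_i<\lambda_{i+1}\}$ in the $(x,t)$ plane is a simply connected strip. It is swept out by the $i$-characteristics, and equally by the $(i+1)$-characteristics, that start in one component of $\{r>0\}$. This gives the first statement.

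Put $G(z)=\prod_{j>i+1}(\lambda_j-z)^{-1}$ and $F(z)=G(z)/(\lambda_{i+1}-z)$. On the strip consider the form
\[
\omega=F[\lambda_1,\dots,\lambda_i]\,dx+(vF)[\lambda_1,\dots,\lambda_i]\,dt,
\]
where the brackets now denote divided differences in $z$. Up to a constant factor, $\omega$ is the integral of $(dx+v(z)\,dt)/\chi(z)$ over a contour which encloses only the roots $\lambda_1,\dots,\lambda_i$. So $\omega$ is smooth, and it is closed by (\ref{laws}).

A divided difference of order $k$ equals $f^{(k)}(z)/k!$ at a point $z$ between the nodes. All derivatives of $F$ and $G$ are nonnegative to the left of their poles. The Leibniz rule gives
\[
h:=F[\lambda_1,\dots,\lambda_i]=\sum_{k=1}^iG[\lambda_1,\dots,\lambda_k]\prod_{j=k}^i\frac1{\lambda_{i+1}-\lambda_j}.
\]
All terms are nonnegative. Using (\ref{ord}) for the upper bound and the term $k=1$ for the lower bound, we get
\begin{equation}
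C^{-1}\le(\lambda_{i+1}-\lambda_i)\,h\le C. \label{h}
\end{equation}

Let $\gamma_i,\gamma_{i+1}$ be the two characteristics that end at $(x,t)$, and put $v_j(z)=(v(z)-v(\lambda_j))/(z-\lambda_j)$. On $\gamma_j$ we have $dx+v(z)\,dt=(z-\lambda_j)v_j(z)\,dt$, which cancels the pole at $\lambda_j$. Since $\omega$ is closed,
\begin{equation}
\int_a^bh(y,0)\,dy=\int_{\gamma_i}(v_iF)[\lambda_1,\dots,\lambda_{i-1}]\,dt
+\int_{\gamma_{i+1}}(v_{i+1}G)[\lambda_1,\dots,\lambda_i]\,dt, \label{stokes}
\end{equation}
the first term being absent if $i=1$. In both integrands the nodes are at a distance at least $\delta$ from the poles. So both are bounded by $C$, and (\ref{up}) follows from (\ref{h}).

For $K=K_2$ we have $v_j=1$, and both integrands are nonnegative. The first is at least $1/C$ if $i>1$, and the second is at least $1/C$ if $i=1$. For $m=2$ we have $G=1$ and $h(y,0)=1/r(y)$, which gives the equality.
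\end{proof}

The eigenvalues are not coordinates near a collision. Nevertheless, they control the whole gradient.

\begin{proposition}\label{cont}
Consider a localised or periodic solution on $[0,T)$, $T<\infty$. If the products in (\ref{grad}) are bounded, then the solution extends beyond $T$.
\end{proposition}

\begin{proof}
The $\lambda_i$ are Lipschitz in $x$ uniformly for $t<T$, because $\lambda_{ix}=0$ for almost all $x$ with $\Delta_i=0$. So the derivatives $\rho_{kx}$ are bounded.

Let $z$ be any eigenvalue of $L$ at a point $(x,t)$, possibly a constant one, and follow the $z$-line back to $t=0$. The multiplicity of $z$ is constant along it. Hence the spectral projector $P$ of $L$ associated with a small circle around $z$ is smooth near this line. Put $w=g(Pp,p)$. Integration of the second law (\ref{laws}) over the circle gives
\[
w_t=(v(z)w)_x+g\big((v(L)-v(z))Pp,p\big)_x.
\]
On the line $(L-z)P=0$. So there the operator $(v(L)-v(z))P$ vanishes, and its covariant $x$-derivative is $v'(z)P(\nabla_xL)P$. By (\ref{L}), on the line,
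\[
g((\nabla_xL)Pp,Pp)=2w\,g(\nu,Pp)=w\tr(P\nabla_xL)=w\,\partial_x\tr(LP).
\]
Therefore
\[
w_t-v(z)w_x=\big(v(z)_x+v'(z)\,\partial_x\tr(LP)\big)\,w
\]
along the line. The coefficient is uniformly bounded, since $\tr(LP)$ is a sum of eigenvalues. So $w$ is uniformly bounded, and summation over the distinct eigenvalues bounds $|q_x|^2$. Then $q_t$ is bounded too, and the image of $q$ is relatively compact because $Q$ is complete.
\end{proof}

\section{Global solutions and lifespan of cofactor systems}

Let $q_0$ be an admissible curve and let $\lambda_i^0<\lambda_{i+1}^0$ on $[a,b]$. We call $[a,b]$ a \emph{forward focusing arc} if $\lambda_i^0(a)=\lambda_{i+1}^0(b)$, and a \emph{backward focusing arc} if $\lambda_i^0(b)=\lambda_{i+1}^0(a)$. Its \emph{length} is the finite number
\begin{equation}
S=\int_a^b\frac{dx}{\lambda_{i+1}^0(x)-\lambda_i^0(x)}.
\end{equation}
Let $S_+$ be the infimum of the lengths of all forward focusing arcs, with $S_+=\infty$ if there are none. Let $T_+\in[0,\infty]$ be the supremum of the $T$ for which
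\begin{equation}
q_t=(L-\tr L)\,q_x,\qquad q(x,0)=q_0(x), \label{first}
\end{equation}
has an admissible solution on $\R\times[0,T)$.

\begin{theorem}\label{main}
Let $L$ be any special conformal Killing tensor on a connected complete Riemannian manifold, and let $q_0$ be any admissible curve.
\begin{enumerate}
\item[(i)] The lifespan of (\ref{first}) satisfies
\[
C^{-1}S_+\le T_+\le C\,S_+,
\]
where $C$ depends only on $n$, $\delta$ and $\Lambda$, and $C=1$ if $m=2$. In particular, the solution is smooth for all $t\ge0$ if and only if $q_0$ has no forward focusing arc. The same holds for negative times and backward arcs.
\item[(ii)] The hierarchy (\ref{hier}) has a joint admissible solution on the whole of $\R^n$ with the initial curve $q_0$ if and only if $q_0$ has no focusing arc.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a forward arc forces a catastrophe.} Let $[a,b]$ be a forward focusing arc of length $S$, and consider an admissible solution of (\ref{first}). At time $t$, the $(i+1)$-characteristic from $b$ meets the $i$-characteristic from some point $a(t)$. The function $a(t)$ is continuous and $a(0)=b$. The equality $a(t)=a$ would give a collision on the characteristic from $b$, which Proposition \ref{char} excludes. So $a(t)>a$, and Proposition \ref{time} gives $t/C\le\int_{a(t)}^bdy/r<S$. Hence $T_+\le CS_+$.

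\emph{Step 2: a catastrophe requires an arc.} Consider any flow (\ref{flow}) with localised data and a finite maximal time $T$. We show that $q_0$ has a focusing arc of length at most $CT$, and that it is a forward arc if $K=K_2$.

For $a,b,r$ as in Proposition \ref{time}, let $M$ be the Lipschitz constant of $r$. Then $|(\log r)'|\le M/r$, so (\ref{up}) yields
\begin{equation}
e^{-MCT}\le\frac{r(y)}{r(a)}\le e^{MCT}\ \text{ between $a$ and $b$},\qquad |b-a|\le CTe^{MCT}r(a). \label{har}
\end{equation}
By Proposition \ref{cont} some factor in (\ref{grad}) is unbounded, and by (\ref{ord}) it belongs to two neighbouring indices. In view of (\ref{har}), there are an index $i$ and a sequence of such pairs $a^k,b^k$ with
\begin{equation}
\lambda_{i+1}^0(b^k)-\lambda_i^0(a^k)=o\big(r(a^k)\big). \label{small}
\end{equation}
Since $r$ is bounded, this forces $\sup I_i=\inf I_{i+1}=:c$. It follows that both nonnegative numbers $c-\lambda_i^0(a^k)$ and $\lambda_{i+1}^0(b^k)-c$ are $o(r(a^k))$. The pairs stay in a bounded set, because far away $q_0$ is constant and the left side of (\ref{small}) equals $r(a^k)$. We may therefore assume that $a^k\to a$ and $b^k\to b$.

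If $r(a)>0$, then (\ref{har}) shows that $r$ has a positive lower bound between $a$ and $b$. Moreover $\lambda_i^0(a)=c=\lambda_{i+1}^0(b)$. This is a focusing arc of length at most $CT$. For $K=K_2$ we have $a^k\le b^k$, so it is a forward arc.

It remains to exclude $r(a)=0$, that is, a catastrophe at a collision already present in the data. In this case $b=a$ by (\ref{har}). Near $a$, let $P$ be the spectral projector of $L(q_0)$ for the eigenvalues close to $c$. These are $\lambda_i^0$, $\lambda_{i+1}^0$ and possibly some constant eigenvalues equal to $c$. In a smooth orthonormal frame, $B=(L-c)P$ is a smooth symmetric matrix with $B(a)=0$. Its least eigenvalue is $\lambda_i^0-c\le0$ and its greatest is $\lambda_{i+1}^0-c\ge0$. So $\|B\|\le r\le2\|B\|$.

Along a subsequence, the matrices $B(a^k)/\|B(a^k)\|$ and $B(b^k)/\|B(b^k)\|$ have a common limit $B_*$. Indeed, if $B'(a)=0$, then by (\ref{har})
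\[
\|B(b^k)-B(a^k)\|=o(|b^k-a^k|)=o(\|B(a^k)\|).
\]
If $B'(a)\ne0$, we use that $a^k$ and $b^k$ lie on the same side of $a$, as $r>0$ between them. Then both matrices tend to $\pm B'(a)/\|B'(a)\|$ with the same sign.

The estimate at $a^k$ shows that the least eigenvalue of $B_*$ is zero. The estimate at $b^k$ shows that its greatest eigenvalue is zero. This contradicts $\|B_*\|=1$.

\emph{Step 3: proof of (i).} The map $\psi_\ell$ sends a focusing arc of $q_0\circ\psi_\ell$ to a focusing arc of $q_0$ with the same orientation and no greater length. By Step 2, all the cut-off solutions of (\ref{first}) exist for $t<S_+/C$. Their speeds are bounded in terms of $\Lambda$. Hence $T_+\ge S_+/C$. The constants in Steps 1 and 2 are those of Proposition \ref{time}, so $C=1$ for $m=2$. The substitution $(x,t)\to(-x,-t)$ gives the statement for negative times.

\emph{Step 4: proof of (ii).} Necessity follows from (i). Suppose that there is no focusing arc. By Step 2 applied to $\pm K_r$, and by cutting off, each flow (\ref{hier}) has an admissible solution for all real times.

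The absence of focusing arcs means that $\lambda_i^0(J)\cap\lambda_{i+1}^0(J)=\emptyset$ for each $i$ and each component $J$ of $\{\lambda_i^0<\lambda_{i+1}^0\}$. The flows preserve this property, because both families of characteristics carry $J$ onto the same component at time $t$. So we can apply the flows $t_2,\dots,t_n$ one after another, and we obtain a smooth admissible map $q:\R^n\to Q$.

Suppose that the equations with $r<s$ hold before the flow $t_s$ is applied. Since the flows commute, $q_{t_r}-K_rq_x$ solves the linearisation of the $t_s$-equation. This is a linear symmetric hyperbolic system with bounded speeds, and the initial value is zero. So $q_{t_r}=K_rq_x$ for all $t_s$, and induction on $s$ completes the proof.
\end{proof}

For a closed curve without collisions the theorem gives a simple alternative. Either
\begin{equation}
\max\lambda_i^0<\min\lambda_{i+1}^0,\qquad i=1,\dots,m-1,
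\end{equation}
and the whole hierarchy is globally solvable, or the solution of (\ref{first}) breaks down in both directions of time. When no eigenvalue is constant, as in \cite{BM}, the exact time of the catastrophe is given by quadratures for every flow. Here (\ref{abel}) is taken with $\Phi_i^k=\lambda_i^{n-k}$ and $U_1^i=1/\Delta_i$.

\begin{proposition}
Let $m=n$, let $q_0$ be periodic and free of collisions, and put
\[
\Gamma=\{\mathcal A(a):\ \lambda_i^0(a_i)=\lambda_{i+1}^0(a_{i+1})\text{ for some }i\}.
\]
The lifespan $T$ of the flow (\ref{flow}) is the least $t>0$ for which the line $\R\times\{(c_2t,\dots,c_nt)\}$ meets $\Gamma$. If there is no such $t$, then $T=\infty$.
\end{proposition}

\begin{proof}
For $t<T$ the forms $\lambda_i^{n-k}(dx+v(\lambda_i)\,dt)/\Delta_i$ are closed and vanish on $i$-characteristics. By Lagrange interpolation their sum over $i$ is $\delta_{1k}\,dx+c_k\,dt$. So the initial points $a=a(x,t)$ of the characteristics satisfy
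\begin{equation}
\mathcal A(a)=(x+c_1t,c_2t,\dots,c_nt). \label{ex}
\end{equation}
No other point $a'$ has the same image. Indeed, $\mathcal A(a')-\mathcal A(a)=Y(a'-a)$, where the $i$th column of $Y$ is the mean of $\partial\mathcal A/\partial a_i$ between $a_i$ and $a_i'$. By multilinearity, $\det Y$ is the mean of the Jacobian of $\mathcal A$ over the box with corners $a,a'$. This Jacobian is a nowhere zero continuous factor times the Vandermonde determinant of the numbers $\lambda_i^0(y_i)$. It does not change sign, by (\ref{ord}), and it is nonzero at $y=a$. Thus $\det Y\ne0$, and the line misses $\Gamma$ for $t<T$.

If $T<\infty$, Proposition \ref{cont} gives points $(x^k,t^k)$ at which some gap $\lambda_{i+1}-\lambda_i$ tends to zero. We may take $x^k$ in one period, and then $t^k\to T$. The points $a(x^k,t^k)$ are bounded, and a limit in (\ref{ex}) shows that the line meets $\Gamma$ at $t=T$.
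\end{proof}

\textbf{Example 1.} The system (\ref{par}) is (\ref{first}) on the Euclidean plane with
\[
L=\begin{pmatrix}2q_1&q_2\\q_2&0\end{pmatrix},\qquad \lambda_{1,2}=q_1\mp|q|.
\]
A forward focusing arc runs from the positive to the negative half of the $q_1$ axis and avoids the origin. For the circle $q_0=(k+\cos x,\sin x)$ with $0\le k<1$ we get
\[
T_+=\frac12\int_0^\pi\frac{dx}{\sqrt{1+2k\cos x+k^2}},
\]
the complete elliptic integral of the first kind with modulus $k$. For $k=0$ this is the value $\pi/2$ found in the Introduction. For $k\ge1$ the solution is global, although for $k=1$ it passes through the focus at every instant.

\section{Hydrodynamic systems related to arbitrary Killing tensors}

Now let $K$ be any Killing tensor of a Riemannian metric, so that $K$ is self-adjoint and $g((\nabla_\xi K)\xi,\xi)=0$. This includes the multi-Casimir St\"ackel systems with a positive definite metric, in arbitrary coordinates. It also includes systems with no Riemann invariants. Let $\Sigma\subset Q$ be the set of points near which the number of distinct eigenvalues of $K$ is not constant.

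For a solution of (\ref{sys}) and $p=q_x$, the Killing equation gives
\begin{equation}
(|p|^2)_t=2g(p,\nabla_x(Kp))=g(Kp,p)_x. \label{en}
\end{equation}
This law makes the total variation small on all short intervals, uniformly in time. We can then use Glimm's interaction functional \cite{Gl} locally, in the manner of the theory for small data \cite{Br,Zh}.

\begin{theorem}\label{kill}
Let $q$ be a smooth solution of (\ref{sys}) on $\R\times[0,T)$, $T<\infty$, with a relatively compact image.
\begin{enumerate}
\item[(i)] It extends to $\R\times[0,T]$ as a locally H\"older map with exponent $1/2$.
\item[(ii)] If $q(x_0,T)\notin\Sigma$, then $q_x$ is bounded near $(x_0,T)$.
\end{enumerate}
In particular, if $Q$ is compact and the eigenvalues of $K$ have constant multiplicities, then every smooth initial curve gives a smooth solution on $\R^2$.
\end{theorem}

\begin{proof}
Let $V=\sup\|K(q)\|$. Integration of (\ref{en}) over a trapezoid whose sides move inwards with speed $V$ shows that, on each bounded interval, $\int|p|^2dx\le E$ for all $t<T$. So $q$ varies by at most $\sqrt{Eh}$ on a subinterval of length $h$. Averaging $|q_t|\le V|p|$ over such a subinterval gives $\operatorname{dist}(q(x,t),q(x,t+h))\le(2+V)\sqrt{Eh}$. This proves (i).

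On a small neighbourhood of $q(x_0,T)\notin\Sigma$ there is a smooth orthonormal frame $e_i$ with $Ke_i=v_ie_i$. Any two eigenvalues either coincide identically there, which we write $i\sim j$, or stay a positive distance apart. For small $\varepsilon$, the solution maps the trapezoid
\[
\mathcal T=\{T-\varepsilon\le t<T,\ |x-x_0|\le\varepsilon+V(T-t)\}
\]
into this neighbourhood. In this proof the constants $c,C>0$ do not depend on $\varepsilon$. Put $p_i=g(p,e_i)$ and $Z=\sum_{j\not\sim k}|p_jp_k|$. On each time slice of $\mathcal T$,
\begin{equation}
\sum_i\int|p_i|\,dx\le\eta,\qquad \eta=O(\sqrt\varepsilon). \label{tv}
\end{equation}

For the dual coframe we have $q^*\theta^i=p_i(dx+v_i\,dt)$. Its exterior derivative gives
\[
(v_ip_i)_x-p_{it}=\tfrac12\sum_{j,k}d\theta^i(e_j,e_k)(v_k-v_j)p_jp_k.
\]
For $j\sim i$ the Killing equation gives $e_j(v_i)=g((\nabla_{e_j}K)e_j,e_j)=0$. Therefore
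\begin{equation}
|p_{it}-(v_ip_i)_x|\le CZ,\qquad |p_{it}-v_ip_{ix}|\le CZ. \label{waves}
\end{equation}
In particular $|p_i|_t-(v_i|p_i|)_x\le CZ$ almost everywhere. Consider, on the slices of $\mathcal T$,
\[
\Theta(t)=\sum_{v_j<v_k}\iint_{x<y}|p_j(x,t)|\,|p_k(y,t)|\,dx\,dy\le\eta^2.
\]
In $\Theta'$ the sides of $\mathcal T$ give nonpositive terms, and the diagonal gives the terms $\int(v_j-v_k)|p_jp_k|\,dx$. With (\ref{tv}) we get $\Theta'\le-(c-C\eta)\int Z\,dx$. For small $\varepsilon$ it follows that $\iint_{\mathcal T}Z\le C\eta^2$.

Let $\gamma$ be an integral curve of $\dot x=-v_i$ traced back from a point of $\mathcal T$. It stays in $\mathcal T$ down to the base. For $j\not\sim i$, integrate the inequality for $|p_j|$ over the part of $\mathcal T$ to the left of $\gamma$ if $v_j<v_i$, and to the right of $\gamma$ otherwise. This yields
\[
\int_\gamma|v_j-v_i|\,|p_j|\,dt\le\eta+C\eta^2.
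\]
Let $M(t)$ be the maximum of all $|p_i|$ over the part of $\mathcal T$ up to time $t$. Every product in $Z$ contains a factor $p_j$ with $j\not\sim i$. So the second inequality (\ref{waves}), integrated along $\gamma$, gives $M(t)\le M(T-\varepsilon)+C\eta M(t)$. For small $\varepsilon$ this proves (ii).

If $Q$ is compact and $\Sigma$ is empty, (ii) shows that localised solutions are global. The last statement follows by cutting off.
\end{proof}

Thus Killing systems with constant multiplicities have, for data of any size, the continuation property that Majda \cite{Maj} conjectured for linearly degenerate systems. Example 1 shows that the condition $q(x_0,T)\notin\Sigma$ cannot be dropped.

\medskip
\textbf{Example 2.} Let $e_1,e_2,e_3$ be an orthonormal left-invariant frame on the round sphere $S^3=SU(2)$. These are Killing vectors, so $Ke_i=v_ie_i$ with distinct constants $v_i$ defines a Killing tensor. Its spectrum is simple, and the planes spanned by two eigenvectors are not integrable. Both properties persist for all nearby elements of the $20$-dimensional space of Killing tensors of $S^3$. We obtain an open set of systems (\ref{sys}) which have no Riemann invariants and are globally solvable for all smooth data.

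\section{Hydrodynamic equations related to the Garnier system}

The Garnier constrained flow of the KdV hierarchy leads in \cite{BM} to the tensor $L=A-\frac12qq^T$ on Euclidean $\R^n$, where $A=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. We take $\alpha_1<\dots<\alpha_n$. The flow (\ref{first}) reads
\begin{equation}
q_t=\big(A-\tr A+\tfrac12(q,q)\big)q_x-\tfrac12(q,q_x)\,q. \label{gar}
\end{equation}
The eigenvalues are the elliptic coordinates, $\lambda_1\le\alpha_1\le\lambda_2\le\dots\le\lambda_n\le\alpha_n$. For $k=1,\dots,n-1$ put
\begin{equation}
\zeta_k=\varphi_k+\mathrm{i}\,q_k,\qquad \varphi_k=1+\frac12\sum_{j\ne k}\frac{q_j^2}{\alpha_k-\alpha_j}.
\end{equation}

The number $\alpha_k$ is an eigenvalue of $L$ exactly when $q_k=0$. In that case the restriction of $L-\alpha_k$ to the hyperplane $q_k=0$ has determinant $\varphi_k\prod_{j\ne k}(\alpha_j-\alpha_k)$. It has $k-1$ negative eigenvalues if $\varphi_k>0$, and $k$ of them if $\varphi_k<0$. Thus $\lambda_k=\alpha_k<\lambda_{k+1}$ where $\zeta_k$ is real and positive, and $\lambda_k<\alpha_k=\lambda_{k+1}$ where $\zeta_k$ is real and negative. The collisions form the focal quadrics $\zeta_k=0$. Theorem \ref{main} takes the following form.

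\begin{proposition}
Let $q_0:\R\to\R^n$ be smooth and bounded. The system (\ref{gar}) has a bounded smooth solution for all $t\ge0$ with these data if and only if there are no $k$ and $a<b$ such that $\zeta_k\circ q_0$ is real and positive at $a$, real and negative at $b$, and nonzero on $[a,b]$.
\end{proposition}

In particular, suppose that $q_0$ is closed and that some $\zeta_k\circ q_0$ has a nonzero winding number around the origin, so that $q_0$ is linked with a focal quadric. Then the catastrophe occurs in both directions of time, however small the curve is and however it is parametrised.

\section{Concluding remarks}

The Hamilton--Jacobi method gives the general local solution of the hydrodynamic systems related to St\"ackel systems. We have determined which initial curves give global solutions. In separated coordinates this was done for periodic data and an arbitrary St\"ackel matrix. For cofactor systems it was done on the whole manifold and for all admissible curves, and the only obstruction is a focusing arc. For an arbitrary Killing tensor, the singularities of bounded solutions are confined to the set where the multiplicities change.

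The positivity of the metric is used throughout Sections 3--5, both for hyperbolicity and for the ordering of the eigenvalues. The pseudo-Riemannian case outside the domain of separated coordinates is not treated here, nor is the continuation of solutions beyond the catastrophe.

\end{document}
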